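\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{titlesec}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{.5em}{}[.]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbf{D}_1}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ub}{\overline{\mathbf{u}}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bt}{\mathbf{t}}
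\newcommand{\V}{\mathsf{V}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nc}{\trianglelefteq}

\begin{document}

\title{Ginibre eigenvector correlations via commuting projections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Crawford and Rosenthal proved that the eigenvector correlation functions of the complex Ginibre ensemble converge at macroscopic separation and factor over cycles. They also expanded the limits in products of two-point functions, indexed by non-crossing permutations, with rational coefficients. We give a short, self-contained proof of these results. The $2\ell$-point function is shown to be one entry of a product of explicit matrices, built from $\ell^2$ commuting projections, and its algebraic structure is read off from that product. The passage to the limit rests on the inequalities of Hadamard and H\"older.
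\end{abstract}

\section{Introduction}

Let $\kappa_N$ be the centered complex Gaussian law of variance $1/N$, and let $M_N$ be an $N\times N$ matrix with independent entries of law $\kappa_N$. Its eigenvalues $\lambda_1,\dots,\lambda_N$, which we label in uniformly random order, are almost surely distinct. For large $N$ they fill the open unit disc $\D$. Choose right eigenvectors $\br_i$ (columns) and left eigenvectors $\bl_i$ (rows) with $\bl_i\br_j=\delta_{ij}$, so that $Q_i=\br_i\bl_i$ is the spectral projection at $\lambda_i$.

These projections are not orthogonal, and their relative position is described by the traces $\mathrm{Tr}(Q_{i_1}^\dagger Q_{j_1}\cdots Q_{i_\ell}^\dagger Q_{j_\ell})$. Chalker and Mehlig \cite{CM,MC} treated the case $\ell=1$. For eigenvalues near two distinct points $u,v\in\D$ they found, in the normalization used below, the correlation function
\[
	\rho_2(u,v)=-\frac{1-\overline uv}{|u-v|^4}\,.
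\]
Crawford and Rosenthal \cite{CR} showed that $\rho_2$ determines all the higher correlations. For instance, the trace with $\ell=2$ leads to
\begin{equation}\label{eq:four}
	\frac{\rho_2(u_1,v_1)\rho_2(u_2,v_2)-\rho_2(u_1,v_2)\rho_2(u_2,v_1)}{(\overline u_2-\overline u_1)(v_2-v_1)}\,.
\end{equation}
The purpose of this paper is to give a simpler proof of their theorems.

\subsection{Motivation and earlier work}

In \cite{CR} the correlations are obtained by differentiating the exponential of a triangular matrix $\fN$. The entries of $\fN$ contain logarithms, yet its eigenvectors are rational functions. Rationality is proved there by induction and polynomial interpolation. A commutation relation is deduced afterwards, in \cite[Remark 5.11]{CR}, where the authors also suggest that it should hold at finite $N$. (Numbered references to \cite{CR} are to the arXiv version.)

Commuting transfer matrices for Gaussian integrals over triangular matrices had been found earlier by Eynard and Prats Ferrer \cite{EPF}, in work on the two-matrix model. Proposition \ref{prop:rec} below is a reformulation of their result, which we prove from scratch, and a commuting family closely related to our $P^N_{\alpha\beta}$ appears in their Appendix B. Eynard and Orantin \cite{EO} used loop equations to expand mixed resolvent traces of the formal two-matrix model over non-crossing permutations, with rational coefficients having simple poles. They also related that expansion to the commuting matrices.

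We keep the plan of \cite{MC,CR}: condition on the eigenvalues, rescale a transfer matrix by powers of $N$, and expand using exchangeability. Three changes remove most of the work.
\begin{enumerate}
\item We border the Schur form of $M_N$ by $\ell$ Gaussian rows. The transfer matrix then comes from one use of Wick's formula, and the overlaps from a residue. This replaces the contour integrals and the diagrammatic expansion of \cite[Sections 2 and 3]{CR}.
\item We pair an integrand in $L^{3/2}$ with eigenvalue densities that converge in $L^3$. This gives no rate of convergence, but the theorems need none. It replaces the kernel estimates of \cite[Section 4 and Appendix A]{CR}.
\item We use commutativity first. It shows that the spectral projections of the limiting matrix are products of explicit matrices $P_{\alpha\beta}$, so no eigenvector equation has to be solved. This replaces \cite[Lemmas 5.7--5.10]{CR} and gives finite formulas for the polynomials found there.
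\end{enumerate}
The only results on random matrices that we quote are the classical facts (S1) and (S2) of Section \ref{sec:rewrite}.

\subsection{Notation and the main results}

Fix $\ell\ge1$. Let $\CS_\ell$ be the group of permutations of $[\ell]=\{1,\dots,\ell\}$, and let $|\sigma|$ count the cycles of $\sigma$, fixed points included. Any other finite index set is handled by relabelling. For $I,J\in[N]^\ell$ put
\[
	\Theta_\sigma(I,J)=\prod_{\alpha=1}^\ell\big(\bl_{J_\alpha}\bl_{I_{\sigma(\alpha)}}^\dagger\big)\big(\br_{I_\alpha}^\dagger\br_{J_\alpha}\big)\,.
\]
This is the product, over the cycles of $\sigma$, of the traces $\mathrm{Tr}(Q_{I_\alpha}^\dagger Q_{J_\alpha}Q_{I_{\sigma(\alpha)}}^\dagger Q_{J_{\sigma(\alpha)}}\cdots)$. For $\bu,\bv\in\D^\ell$, and with $\lambda_I=(\lambda_{I_\alpha})_\alpha$, define
\[
	\widehat\rho_{N,\eps}(\sigma;\bu,\bv)=\eps^{-4\ell}N^{-|\sigma|}\sum_{I,J\in[N]^\ell}\ind\big\{\|\lambda_I-\bu\|_\infty<\eps,\ \|\lambda_J-\bv\|_\infty<\eps\big\}\,\Theta_\sigma(I,J)\,.
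\]
\emph{Throughout, the $2\ell$ coordinates of $(\bu,\bv)$ are distinct.} This is the condition $\mathrm{Dist}(\bu,\bv)>0$ of \cite{CR}.

\begin{theorem}\label{T:1}
For all $\sigma\in\CS_\ell$, the iterated limit
\[
	\rho(\sigma;\bu,\bv)=\lim_{\eps\to0}\lim_{N\to\infty}\E[\widehat\rho_{N,\eps}(\sigma;\bu,\bv)]
\]
exists. If $C_1,\dots,C_k$ are the orbits of $\sigma$, then $\rho(\sigma;\bu,\bv)=\prod_{i=1}^k\rho(\sigma|_{C_i};\bu|_{C_i},\bv|_{C_i})$.
\end{theorem}

An \emph{arc} of a cycle is a run of consecutive elements. Write $\pi\prec\tau$ if $\pi$ is obtained by cutting one cycle of $\tau$ into two or more arcs and closing each arc into a cycle. For example, $(1,2)(3)(4,5)\prec(1,2,3,4,5)$. The reflexive and transitive closure of $\prec$ is the non-crossing order $\nc$, as in \cite[Lemma 5.5]{CR}. Put $\V(\bv)=\prod_{\alpha<\beta}(v_\beta-v_\alpha)$ and $\bv\circ\pi=(v_{\pi(\alpha)})_\alpha$.

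\begin{theorem}\label{T:2}
There are polynomials $\fR_\pi(\ub,\bv)$ and $\fL_\pi(\ub,\bv)$, $\pi\in\CS_\ell$, homogeneous of degree $\binom{\ell-1}2+|\pi|-1$ in each of $\ub$ and $\bv$, such that for all $\sigma\in\CS_\ell$
\begin{equation}\label{eq:main}
	\rho(\sigma;\bu,\bv)=\sum_{\pi\nc\sigma}\frac{\fR_\pi(\ub,\bv)\,\fL_{\sigma\pi^{-1}}(\ub,\bv\circ\pi^{-1})}{\V(\ub)^2\,\V(\bv)^2}\prod_{\alpha=1}^\ell\rho_2(u_\alpha,v_{\pi^{-1}(\alpha)})\,.
\end{equation}
\end{theorem}

Both theorems come from a single formula. Let $D(\pi,\tau)=\{\alpha:\pi(\alpha)\ne\tau(\alpha)\}$, abbreviated to $D$. When $\pi\prec\tau$, the set $D$ consists of the last points of the arcs, and $\tau(D)=\pi(D)$ consists of their first points. For $S,S'\subset[\ell]$ set
\[
	\omega_{\alpha\beta}(S,S')=\ind\{\alpha\in S,\ \beta\in S'\}\prod_{\gamma\in S\setminus\{\alpha\}}\frac1{v_\gamma-v_\alpha}\prod_{\delta\in S'\setminus\{\beta\}}\frac1{\overline u_\delta-\overline u_\beta}\,,
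\]
and for $\alpha,\beta\in[\ell]$ define a matrix indexed by $\CS_\ell$ by
\begin{equation}\label{eq:P}
	P_{\alpha\beta}(\pi,\tau)=\begin{cases}
		\ind\{\pi(\alpha)=\beta\}&\text{if }\pi=\tau,\\
		\omega_{\alpha\beta}(D,\tau(D))&\text{if }\pi\prec\tau,\\
		0&\text{otherwise.}
	\end{cases}
\end{equation}
We shall see that the $P_{\alpha\beta}$ are commuting projections and that
\begin{equation}\label{eq:product}
	\rho(\sigma;\bu,\bv)=\Big[\prod_{\alpha=1}^\ell\ \sum_{\beta=1}^\ell\rho_2(u_\beta,v_\alpha)P_{\alpha\beta}\Big](\id,\sigma)\,.
\end{equation}
In terms of $\Pi_\pi=\prod_\alpha P_{\alpha,\pi(\alpha)}$, the polynomials are
\begin{equation}\label{eq:RL}
	\fR_\pi=\sgn(\pi)\,\V(\ub)\V(\bv)\,\Pi_\pi(\id,\pi)\,,\qquad \fL_\pi=\V(\ub)\V(\bv)\,\Pi_\id(\id,\pi)\,.
\end{equation}

The last theorem relates them to the matrix $\fN$ of \cite{CR}. Let $\mu$ be Lebesgue measure on $\C$, scaled so that $\mu(\D)=1$. We use the same letter for its powers. Put
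\[
	c_{\alpha\beta}(\lambda)=\frac1{(v_\alpha-\lambda)(\overline u_\beta-\overline\lambda)}\,,\qquad h_{\alpha\beta}=\int_{\D}c_{\alpha\beta}\dd\mu\,.
\]
The matrix $\fN$ is indexed by the permutations of all subsets of $[\ell]$, including the empty permutation $\emptyset$. For these, $\pi\prec\tau$ also allows some or all of the arcs of the chosen cycle to be deleted, and $D(\pi,\tau)$ includes the deleted points. The entries are
\[
	\fN(\pi,\pi)=\sum_{\alpha\in\operatorname{dom}\pi}h_{\alpha,\pi(\alpha)}\,,\qquad \fN(\pi,\tau)=\int_{\D}\prod_{\alpha\in D}c_{\alpha,\tau(\alpha)}\dd\mu\quad\text{if }\pi\prec\tau\,,
\]
and zero otherwise. This matrix is triangular, and for generic $(\bu,\bv)$ its diagonal entries are distinct (see \eqref{eq:h}). Let $\mathfrak l_\pi$ and $\mathfrak r_\pi$ be the left and right eigenvectors for the eigenvalue $\fN(\pi,\pi)$ whose coordinate at $\pi$ is $1$. Permutations of proper subsets are used only in the next theorem and its proof.

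\begin{theorem}\label{T:3}
The polynomials \eqref{eq:RL} satisfy
\[
	\fR_\sigma=\sgn(\sigma)\,\V(\ub)\V(\bv)\,\mathfrak r_\sigma(\emptyset)\,,\qquad \fL_\sigma=\V(\ub)\V(\bv)\,\mathfrak l_\id(\sigma)\,.
\]
Let $i\ne j$ lie in one cycle of $\sigma$ of length at least $3$. Then $\fR_\sigma$ vanishes when $(u_i,v_i)=(u_j,v_j)$, and $\fL_\sigma$ vanishes when $(u_i,v_{\sigma^{-1}(i)})=(u_j,v_{\sigma^{-1}(j)})$.
\end{theorem}

\begin{remark*}
These are Theorems 1.1--1.3 of \cite{CR}, with three corrections to the statements in the arXiv version. There the degree is given as $\binom{\ell-1}2$, which is its value for a single cycle. The factor $\sgn(\sigma)$ is absent. Finally, $\fL_\sigma$ is said to vanish when $(u_i,v_i)=(u_j,v_j)$. Section \ref{sec:ex} shows that each correction is necessary.
\end{remark*}

\section{Rewriting the overlaps}\label{sec:rewrite}

\subsection{The Schur form}

We use the following facts; see \cite{Gin} and \cite[Chapter 15 and Appendix A.33]{Meh}.
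\begin{enumerate}
\item[(S1)] $M_N$ is unitarily conjugate to an upper triangular matrix $T$ with diagonal $\lambda_1,\dots,\lambda_N$. The entries above the diagonal are independent with law $\kappa_N$, and independent of the diagonal. The law of the diagonal is proportional to $\prod_{i<j}|\lambda_i-\lambda_j|^2\prod_i\kappa_N(\mathrm d\lambda_i)$.
\item[(S2)] For $k\le N$, the density of $(\lambda_1,\dots,\lambda_k)$ with respect to $\mu$ is $N^k\frac{(N-k)!}{N!}q_{N,k}$, where
\[
	q_{N,k}(z_1,\dots,z_k)=\det\Big[e^{-N(|z_i|^2+|z_j|^2)/2}\sum_{r=0}^{N-1}\frac{(Nz_i\overline z_j)^r}{r!}\Big]_{i,j=1}^k\,.
\]
\end{enumerate}
Unitary conjugation does not change $\Theta_\sigma$, so we may replace $M_N$ by $T$.

\subsection{The overlaps as residues}

Until the end of Section \ref{sec:rec}, the points $u_\alpha,v_\alpha$ may lie anywhere in $\C$. Let $n\ge0$ and fix numbers $\lambda_1,\dots,\lambda_n$ different from these points. Let $T$ be an $n\times n$ upper triangular matrix with this diagonal, and let $G$ be an $\ell\times n$ matrix with rows $\bg_1,\dots,\bg_\ell$. The entries of $G$ and those of $T$ above the diagonal are independent with law $\kappa_N$. With $R(z)=(z-T)^{-1}$, define a matrix indexed by $\CS_\ell$ by
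\begin{equation}\label{eq:F}
	F_n(\pi,\tau)=\E\prod_{\alpha=1}^\ell\Big[\Id+G\,R(v_\alpha)R(u_{\tau(\alpha)})^\dagger G^\dagger\Big]_{\pi(\alpha),\tau(\alpha)}\,.
\end{equation}
From now on $N\ge2\ell$, $I=(1,\dots,\ell)$ and $J=(\ell+1,\dots,2\ell)$.

\begin{lemma}\label{lem:res}
The variable $\Theta_\sigma(I,J)$ is integrable, and
\[
	\E[\Theta_\sigma(I,J)\,|\,\lambda_1,\dots,\lambda_N]=N^\ell\lim_{(\bu,\bv)\to(\lambda_I,\lambda_J)}F_N(\id,\sigma)\prod_{\alpha=1}^\ell(\overline u_\alpha-\overline\lambda_\alpha)(v_\alpha-\lambda_{\ell+\alpha})\,.
\]
\end{lemma}

\begin{proof}
We have $Q_i=\prod_{j\ne i}(T-\lambda_j)/(\lambda_i-\lambda_j)$, and each projection occurs at most once in $\Theta_\sigma(I,J)$. Hence $|\Theta_\sigma(I,J)|\prod_{i<j}|\lambda_i-\lambda_j|^2$ grows at most polynomially in the entries of $T$. By (S1), $\Theta_\sigma(I,J)$ is integrable.

Now fix the eigenvalues. Since $R(z)=\sum_iQ_i/(z-\lambda_i)$ is a finite sum, the limit passes through the expectation in \eqref{eq:F} and equals
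\[
	\E\prod_\alpha\bg_\alpha Q_{J_\alpha}Q_{I_{\sigma(\alpha)}}^\dagger\bg_{\sigma(\alpha)}^\dagger=\E\prod_\alpha\big(\bl_{J_\alpha}\bl_{I_{\sigma(\alpha)}}^\dagger\big)(\bg_\alpha\br_{J_\alpha})\overline{(\bg_\alpha\br_{I_\alpha})}\,.
\]
The rows $\bg_\alpha$ are independent, and averaging over $\bg_\alpha$ turns the last two factors into $N^{-1}\br_{I_\alpha}^\dagger\br_{J_\alpha}$.
\end{proof}

\section{A recursive equation via Wick's formula}\label{sec:rec}

Define the transfer matrix
\begin{equation}\label{eq:A}
	A^\lambda(\pi,\tau)=\sum_{D(\pi,\tau)\subset S\subset[\ell]}N^{-|S|}\prod_{\alpha\in S}c_{\alpha,\tau(\alpha)}(\lambda)\,,\qquad\pi,\tau\in\CS_\ell\,.
\end{equation}

\begin{proposition}[cf.\ \cite{EPF}]\label{prop:rec}
For all $n\ge0$ we have $F_n=A^{\lambda_1}\cdots A^{\lambda_n}$. Moreover, $A^\lambda A^{\lambda'}=A^{\lambda'}A^\lambda$ whenever both matrices are defined.
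\end{proposition}

\subsection{Proof of Proposition \ref{prop:rec}}

We add one column at a time, as is done for eigenvectors in \cite{MC,BD}. Fix $\pi$, let $\mathbf e_1,\dots,\mathbf e_\ell$ be the standard row vectors of length $\ell$, and put
\[
	\bp_\alpha=\big(\mathbf e_{\pi(\alpha)},\ \bg_{\pi(\alpha)}R(v_\alpha)\big)\,,\qquad\bq_\beta=\big(\mathbf e_\beta,\ \bg_\beta R(u_\beta)\big)\,.
\]
Then $F_n(\pi,\tau)=\E\prod_\alpha\bp_\alpha\bq_{\tau(\alpha)}^\dagger$. In particular $F_0=\Id$.

For $n\ge1$, let $\tilde\bp_\alpha,\tilde\bq_\beta$ be the corresponding vectors for the first $n-1$ columns of $G$ and the upper left $(n-1)\times(n-1)$ block of $T$. They are independent of the column vector $\bt$ with entries $G_{1n},\dots,G_{\ell n},T_{1n},\dots,T_{n-1,n}$. The row $\mathbf s=\bg R(z)$ solves the triangular system $\mathbf s(z-T)=\bg$, whose last equation is $(z-\lambda_n)s_n=g_n+\sum_{k<n}s_kT_{kn}$. Therefore
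\[
	\bp_\alpha=\Big(\tilde\bp_\alpha,\ \frac{\tilde\bp_\alpha\bt}{v_\alpha-\lambda_n}\Big)\,,\qquad\bq_\beta=\Big(\tilde\bq_\beta,\ \frac{\tilde\bq_\beta\bt}{u_\beta-\lambda_n}\Big)\,,
\]
and so
\[
	\prod_\alpha\bp_\alpha\bq_{\tau(\alpha)}^\dagger=\sum_{S\subset[\ell]}\ \prod_{\alpha\notin S}\tilde\bp_\alpha\tilde\bq_{\tau(\alpha)}^\dagger\prod_{\alpha\in S}c_{\alpha,\tau(\alpha)}(\lambda_n)\,(\tilde\bp_\alpha\bt)\overline{(\tilde\bq_{\tau(\alpha)}\bt)}\,.
\]
By Wick's formula, the mean over $\bt$ of $\prod_{\alpha\in S}(\tilde\bp_\alpha\bt)\overline{(\tilde\bq_{\tau(\alpha)}\bt)}$ is $N^{-|S|}\sum_\theta\prod_{\alpha\in S}\tilde\bp_\alpha\tilde\bq_{\theta(\alpha)}^\dagger$, summed over the bijections $\theta:S\to\tau(S)$. Extended by $\tau$ outside $S$, these are exactly the permutations with $D(\theta,\tau)\subset S$. Thus $F_n(\pi,\tau)=\sum_\theta F_{n-1}(\pi,\theta)A^{\lambda_n}(\theta,\tau)$, which proves the first assertion.

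For the second, take $n=2$. For each $t\in\C$ the matrices
\[
	\begin{pmatrix}\lambda&t\\0&\lambda'\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}\lambda'&t\\0&\lambda\end{pmatrix}
\]
are unitarily conjugate. Indeed, put the first in Schur form with its eigenvalues in the opposite order. The Hilbert--Schmidt norm shows that the corner entry has modulus $|t|$, and a diagonal unitary adjusts its phase. For unitary $U$, the product in \eqref{eq:F} is unchanged by $(G,T)\mapsto(GU,U^\dagger TU)$, and $GU$ has the law of $G$. Averaging first over $G$, we see that $F_2=A^\lambda A^{\lambda'}$ is symmetric in $\lambda,\lambda'$. \qed

\subsection{Rescaling the transfer matrix}

The powers of $N$ are governed by the following count.

\begin{claim}\label{clm:count}
If $\pi\ne\tau$, then $|\pi|-|\tau|\le|D(\pi,\tau)|-1$, with equality exactly when $\pi\prec\tau$.
\end{claim}

\begin{proof}
The cycles that avoid $D$ are the same for $\pi$ and $\tau$. The set $D$ meets at most $|D|$ cycles of $\pi$ and at least one cycle of $\tau$, which gives the inequality. Equality means that $D$ lies in one cycle of $\tau$ and that no two of its points share a cycle of $\pi$. Cut that cycle of $\tau$ after each point of $D$. This gives $|D|\ge2$ arcs. The permutation $\pi$ follows each arc and sends last points to first points. It separates the points of $D$ exactly when it closes each arc into its own cycle.
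\end{proof}

Let $B^\lambda(\pi,\tau)=N^{|\pi|-|\tau|}A^\lambda(\pi,\tau)$, a conjugate of $A^\lambda$ by a fixed diagonal matrix. For nonempty $S$, partial fractions in $\lambda$ and in $\overline\lambda$ give
\begin{equation}\label{eq:pf}
	\prod_{\alpha\in S}c_{\alpha,\tau(\alpha)}(\lambda)=\sum_{\alpha,\beta}\omega_{\alpha\beta}(S,\tau(S))\,c_{\alpha\beta}(\lambda)\,.
\end{equation}
The empty set contributes the identity matrix to \eqref{eq:A}. Hence
\begin{equation}\label{eq:B}
	B^\lambda=\Id+\frac1NX_N^\lambda\,,\qquad X_N^\lambda=\sum_{\alpha,\beta}c_{\alpha\beta}(\lambda)P^N_{\alpha\beta}\,,
\end{equation}
where
\[
	P^N_{\alpha\beta}(\pi,\tau)=\sum_{S\supset D(\pi,\tau),\ S\ne\emptyset}N^{1+|\pi|-|\tau|-|S|}\,\omega_{\alpha\beta}(S,\tau(S))\,.
\]

\begin{lemma}\label{lem:P}
We have $P^N_{\alpha\beta}=P_{\alpha\beta}+O(1/N)$, locally uniformly in $(\bu,\bv)$. The matrices $P_{\alpha\beta}$ commute with one another.
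\end{lemma}

\begin{proof}
By Claim \ref{clm:count}, no exponent of $N$ in $P^N_{\alpha\beta}$ is positive. An exponent is zero exactly when $\pi=\tau$ and $|S|=1$, or $\pi\prec\tau$ and $S=D$. These terms give \eqref{eq:P}.

The $\ell^2$ functions $c_{\alpha\beta}$ are linearly independent. To see this, clear the denominators in a linear relation. The result is a polynomial identity in $(\lambda,\overline\lambda)$, which must hold for two independent variables, and we may evaluate it at $(v_\alpha,\overline u_\beta)$. Proposition \ref{prop:rec} gives
\[
	0=[X_N^\lambda,X_N^{\lambda'}]=\sum_{\alpha,\beta,\gamma,\delta}c_{\alpha\beta}(\lambda)c_{\gamma\delta}(\lambda')\,[P^N_{\alpha\beta},P^N_{\gamma\delta}]\,,
\]
so every commutator on the right vanishes. Now let $N\to\infty$.
\end{proof}

\subsection{The conditional expectation}

By Proposition \ref{prop:rec},
\[
	N^{\ell-|\sigma|}F_N(\id,\sigma)=[B^{\lambda_1}\cdots B^{\lambda_N}](\id,\sigma)\,.
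\]
In Lemma \ref{lem:res}, attach the factor $\overline u_\beta-\overline\lambda_\beta$ to $B^{\lambda_\beta}$ and the factor $v_\alpha-\lambda_{\ell+\alpha}$ to $B^{\lambda_{\ell+\alpha}}$. The limit of each of these $2\ell$ matrices can be read from \eqref{eq:B}. We obtain the exact formula
\begin{equation}\label{eq:cond}
	N^{-|\sigma|}\,\E[\Theta_\sigma(I,J)\,|\,\lambda_1,\dots,\lambda_N]=N^{-2\ell}\Big[Y_N\prod_{j=2\ell+1}^N\Big(\Id+\frac1NX_N^{\lambda_j}\Big)\Big](\id,\sigma)\,,
\end{equation}
where all matrices are evaluated at $(\bu,\bv)=(\lambda_I,\lambda_J)$ and
\begin{equation}\label{eq:Y}
	Y_N=\prod_{\beta=1}^\ell\Big(\sum_\alpha\frac{P^N_{\alpha\beta}}{v_\alpha-u_\beta}\Big)\ \prod_{\alpha=1}^\ell\Big(\sum_\beta\frac{P^N_{\alpha\beta}}{\overline u_\beta-\overline v_\alpha}\Big)\,.
\end{equation}

\section{Averaging over the eigenvalues}

Define $X^\lambda$ and $Y$ by \eqref{eq:B} and \eqref{eq:Y} with $P_{\alpha\beta}$ in place of $P^N_{\alpha\beta}$, and put
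\[
	H=\int_{\D}X^\lambda\dd\mu(\lambda)=\sum_{\alpha,\beta}h_{\alpha\beta}P_{\alpha\beta}\,.
\]
Take $\eps$ so small that the closed discs of radius $\eps$ about the coordinates of $(\bu,\bv)$ are disjoint and lie in $\D$. Let $\Omega\subset\C^{2\ell}$ be the product of these discs, so that $\mu(\Omega)=\eps^{4\ell}$. We regard the matrices above as functions on $\Omega$.

\begin{proposition}\label{prop:lim}
For all $\sigma\in\CS_\ell$,
\[
	\lim_{N\to\infty}\E[\widehat\rho_{N,\eps}(\sigma;\bu,\bv)]=\frac1{\mu(\Omega)}\int_\Omega[Ye^H](\id,\sigma)\dd\mu\,.
\]
\end{proposition}

The proof uses one property of the eigenvalues.

\begin{lemma}\label{lem:q}
We have $\|q_{N,k}\|_{L^3(\mu)}\le1$ for all $k\le N$. For fixed $k$, $q_{N,k}\to\ind_{\D^k}$ in $L^3(\mu)$.
\end{lemma}

\begin{proof}
The number $q_{N,1}(z)$ is the probability that a Poisson variable of mean $N|z|^2$ is less than $N$. It is at most $1$, and by Chebyshev's inequality it tends to $\ind_{\D}(z)$ for $|z|\ne1$. Both functions have integral $1$, so by Scheff\'e's lemma the convergence holds in $L^1$.

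The matrix in (S2) is a Gram matrix, so Hadamard's inequality gives $0\le q_{N,k}\le q_{N,1}^{\otimes k}\le1$. Consequently
\[
	\big\|q_{N,1}^{\otimes k}-q_{N,k}\big\|_{L^1}=1-\frac{N!}{N^k(N-k)!}\longrightarrow0\,,
\]
and $q_{N,k}\to\ind_{\D^k}$ in $L^1$. Both assertions follow, since $\|f\|_{L^3}^3\le\|f\|_{L^1}$ when $|f|\le1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lim}]
The discs are disjoint, so only tuples of $2\ell$ distinct indices contribute to $\widehat\rho_{N,\eps}$. There are $N!/(N-2\ell)!$ of them, and their contributions have the same mean. Insert \eqref{eq:cond} and expand the product over $j$. By exchangeability, the $\binom{N-2\ell}m$ terms with $m$ factors $X_N$ also have the same mean. Using (S2), we get
\begin{equation}\label{eq:series}
	\E[\widehat\rho_{N,\eps}(\sigma;\bu,\bv)]=\frac1{\mu(\Omega)}\sum_{m=0}^{N-2\ell}\frac1{m!}\int_{\Omega\times\C^m}f_{N,m}\;q_{N,2\ell+m}\dd\mu\,,
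\end{equation}
where $f_{N,m}=[Y_NX_N^{z_1}\cdots X_N^{z_m}](\id,\sigma)$ and $z_1,\dots,z_m$ are the coordinates on $\C^m$.

The function $|c_{\alpha\beta}(z)|^{3/2}$ has two singularities of order $3/2$ and decays like $|z|^{-3}$. On $\Omega$ the two singularities stay a positive distance apart. Hence $\|c_{\alpha\beta}\|_{L^{3/2}(\C)}$ is bounded on $\Omega$. By Lemma \ref{lem:P} and Fubini's theorem, there is a constant $C$, independent of $N$ and $m$, such that
\[
	\|f_{N,m}\|_{L^{3/2}(\Omega\times\C^m)}\le C^{m+1}\,,\qquad\text{and}\qquad f_{N,m}\to[YX^{z_1}\cdots X^{z_m}](\id,\sigma)\quad\text{in }L^{3/2}\,.
\]
By H\"older's inequality and Lemma \ref{lem:q}, the $m$-th integral in \eqref{eq:series} converges absolutely, is bounded by $C^{m+1}$, and tends to $\int_\Omega[YH^m](\id,\sigma)\dd\mu$. Dominated convergence for the sum over $m$ completes the proof.
\end{proof}

We also need the elementary identity
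\begin{equation}\label{eq:h}
	e^{h_{\alpha\beta}}=\frac{1-\overline u_\beta v_\alpha}{|u_\beta-v_\alpha|^2}\,.
\end{equation}
To check it, put $\zeta=\overline u_\beta v_\alpha$ and let $a\le b$ be the numbers $|u_\beta|^2,|v_\alpha|^2$ in increasing order. Expanding in geometric series, the mean of $c_{\alpha\beta}$ over the circle $|\lambda|^2=s$ is $(\zeta-s)^{-1}$ for $s<a$, zero for $a<s<b$, and $(s-\zeta)^{-1}$ for $s>b$. If $a>0$, integration over $s\in[0,1]$ gives
\[
	e^{h_{\alpha\beta}}=\frac\zeta{\zeta-a}\cdot\frac{1-\zeta}{b-\zeta}\,.
\]
Since $ab=|\zeta|^2$, the denominator equals $\zeta|u_\beta-v_\alpha|^2$. If $a=0$, then $\zeta=0$, the first factor is absent, and the result is $1/b$, as required.

\section{The matrices $P_{\alpha\beta}$ and their eigenvectors}

\subsection{Spectral projections}

List $\CS_\ell$ by decreasing number of cycles, so that every $P_{\alpha\beta}$ is upper triangular. Recall that $\Pi_\pi=\prod_\alpha P_{\alpha,\pi(\alpha)}$.

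\begin{lemma}\label{lem:diag}
The matrices $\Pi_\pi$ have rank one, sum to $\Id$, and satisfy
\begin{equation}\label{eq:eig}
	P_{\alpha\beta}\Pi_\pi=\Pi_\pi P_{\alpha\beta}=\ind\{\pi(\alpha)=\beta\}\,\Pi_\pi\,.
\end{equation}
The product defining $\Pi_\pi$ is unchanged if any one factor is omitted.
\end{lemma}

\begin{proof}
For generic scalars $t_{\alpha\beta}$, the triangular matrix $Z=\sum t_{\alpha\beta}P_{\alpha\beta}$ has distinct diagonal entries $\sum_\alpha t_{\alpha,\tau(\alpha)}$. So $W^{-1}ZW$ is diagonal for some upper triangular $W$. By Lemma \ref{lem:P}, $W^{-1}P_{\alpha\beta}W$ commutes with this matrix and is therefore diagonal too. Conjugation by $W$ preserves the diagonal of an upper triangular matrix. Thus
\[
	W^{-1}P_{\alpha\beta}W=\mathrm{diag}\big(\ind\{\tau(\alpha)=\beta\}\big)_{\tau\in\CS_\ell}\,,\qquad W^{-1}\Pi_\pi W=\mathrm{diag}\big(\ind\{\tau=\pi\}\big)_{\tau\in\CS_\ell}\,.
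\]
All the assertions follow, the last because a permutation is determined by any $\ell-1$ of its values.
\end{proof}

By \eqref{eq:P}, the $(\pi,\sigma)$ entry of any product of matrices $P_{\alpha\beta}$ is a sum over \emph{chains} $\pi=\tau_0,\tau_1,\dots,\tau_k=\sigma$, with one step for each factor, in which $\tau_{r-1}=\tau_r$ or $\tau_{r-1}\prec\tau_r$. In particular, the entry vanishes unless $\pi\nc\sigma$, and it involves only the interval $[\pi,\sigma]=\{\tau:\pi\nc\tau\nc\sigma\}$.

\begin{lemma}[Poles]\label{lem:poles}
Each nonzero term of this sum is, up to sign, the reciprocal of a product of $|\pi|-|\sigma|$ distinct linear factors of $\V(\bv)$ and as many distinct linear factors of $\V(\ub)$. If both $v_i-v_j$ and $\overline u_i-\overline u_j$ occur in one term, then the matrix product has a factor $P_{\alpha\beta}$ with $\alpha,\beta\in\{i,j\}$.
\end{lemma}

\begin{proof}
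A step that stays in place contributes $0$ or $1$. A step $\tau\prec\theta$ made by $P_{\alpha\beta}$ contributes $\omega_{\alpha\beta}(D,\theta(D))$. If nonzero, this has $|D|-1=|\tau|-|\theta|$ factors of each kind. Each of $D$ and $\theta(D)$ has one point in every arc. Hence the two indices of any factor lie in different cycles of $\tau$ and in the same cycle of $\theta$.

Cycles only merge along a chain, so a pair $\{i,j\}$ has this property at no more than one step. At that step $v_i-v_j$ occurs at most once, and only if $\alpha\in\{i,j\}$. Likewise $\overline u_i-\overline u_j$ occurs at most once, and only if $\beta\in\{i,j\}$.
\end{proof}

\begin{lemma}[Reversal]\label{lem:rev}
If $\pi\nc\sigma$, then, with the parameters displayed,
\[
	\Pi_\pi(\pi,\sigma;\bu,\bv)=\Pi_{\pi\sigma^{-1}}(\id,\pi\sigma^{-1};\bu,\bv\circ\sigma^{-1})\,.
\]
\end{lemma}

\begin{proof}
We first recall Biane's description of $\nc$ by geodesics \cite{Bia}. Let $d(\tau,\theta)=\ell-|\tau\theta^{-1}|$ be the least number of transpositions needed to pass from $\tau$ to $\theta$. Multiplication by a transposition either merges two cycles or cuts one into two arcs, and a cut into $k$ arcs is achieved by $k-1$ such multiplications. Hence $d(\tau,\theta)\ge|\tau|-|\theta|$, with equality exactly when $\tau\nc\theta$. It follows that
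\[
	[\pi,\sigma]=\{\tau:d(\pi,\tau)+d(\tau,\sigma)=d(\pi,\sigma)\}\,.
\]

The isometry $\tau\mapsto\tau^*=\tau\sigma^{-1}$ therefore maps $[\pi,\sigma]$ onto $[\id,\pi^*]$. For $\tau,\theta\in[\pi,\sigma]$ and $D=D(\tau,\theta)$ we have
\[
	|\tau^*|=\ell+|\sigma|-|\tau|\,,\qquad D(\theta^*,\tau^*)=\sigma(D)\,,\qquad\tau^*(\sigma(D))=\theta(D)\,.
\]
By Claim \ref{clm:count}, $\tau\prec\theta$ if and only if $\theta^*\prec\tau^*$. Now \eqref{eq:P} gives
\[
	P_{\alpha\beta}(\tau,\theta;\bu,\bv)=P_{\sigma(\alpha),\beta}(\theta^*,\tau^*;\bu,\bv\circ\sigma^{-1})\,.
\]
Apply this to every step of every chain in $\Pi_\pi(\pi,\sigma)$. Since $\pi(\alpha)=\pi^*(\sigma(\alpha))$, we obtain the $(\id,\pi^*)$ entry of the product of the matrices $P_{\gamma,\pi^*(\gamma)}$ in some order. They commute, so this product is $\Pi_{\pi^*}$.
\end{proof}

\subsection{Proof of the main theorems}

By \eqref{eq:eig}, \eqref{eq:Y} and \eqref{eq:h},
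\[
	Ye^H\,\Pi_\pi=\prod_\alpha\frac{-1}{|u_{\pi(\alpha)}-v_\alpha|^2}\ \prod_\alpha\frac{1-\overline u_{\pi(\alpha)}v_\alpha}{|u_{\pi(\alpha)}-v_\alpha|^2}\ \Pi_\pi=\prod_\alpha\rho_2(u_{\pi(\alpha)},v_\alpha)\ \Pi_\pi\,.
\]
The matrix in \eqref{eq:product} multiplies $\Pi_\pi$ by the same scalar. Summing over $\pi$, we find
\begin{equation}\label{eq:spec}
	Ye^H=\prod_\alpha\sum_\beta\rho_2(u_\beta,v_\alpha)P_{\alpha\beta}=\sum_{\pi\in\CS_\ell}\Pi_\pi\prod_\alpha\rho_2(u_\alpha,v_{\pi^{-1}(\alpha)})\,.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:1}]
The matrix \eqref{eq:spec} is continuous in $(\bu,\bv)$. Letting $\eps\to0$ in Proposition \ref{prop:lim} shows that $\rho$ exists and is given by \eqref{eq:product}.

Every $\tau\nc\sigma$ preserves the orbits $C_1,\dots,C_k$ of $\sigma$. In \eqref{eq:product} we may therefore replace each $P_{\alpha\beta}$ by its submatrix indexed by the product of the symmetric groups of $C_1,\dots,C_k$. A step $\prec$ changes only one component of this product. So, by \eqref{eq:P}, the submatrix is zero unless $\alpha$ and $\beta$ lie in the same $C_i$. In that case it equals $\Id\otimes\dots\otimes P^{(i)}_{\alpha\beta}\otimes\dots\otimes\Id$, where $P^{(i)}_{\alpha\beta}$ is the matrix \eqref{eq:P} for the index set $C_i$. The product in \eqref{eq:product} becomes the tensor product of the corresponding products for $C_1,\dots,C_k$. Taking the $(\id,\sigma)$ entry gives the factorization.
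\end{proof}

\begin{proof}[Proof of Theorem \ref{T:2}]
By Lemma \ref{lem:poles}, the functions \eqref{eq:RL} are polynomials, homogeneous in each of $\ub$ and $\bv$ of degree $\binom\ell2-(\ell-|\pi|)=\binom{\ell-1}2+|\pi|-1$.

Take the $(\id,\sigma)$ entry of \eqref{eq:spec}. Since $\Pi_\pi$ has rank one and $\Pi_\pi(\pi,\pi)=1$,
\[
	\Pi_\pi(\id,\sigma)=\Pi_\pi(\id,\pi)\,\Pi_\pi(\pi,\sigma)\,,
\]
which vanishes unless $\pi\nc\sigma$. The first factor is $\sgn(\pi)\fR_\pi/(\V(\ub)\V(\bv))$. For the second, apply Lemma \ref{lem:rev} to the pair $(\pi,\sigma)$ at $(\bu,\bv)$, and to the pair $(\id,\sigma\pi^{-1})$ at $(\bu,\bv\circ\pi^{-1})$. The two right-hand sides coincide. Hence
\[
	\Pi_\pi(\pi,\sigma;\bu,\bv)=\Pi_\id(\id,\sigma\pi^{-1};\bu,\bv\circ\pi^{-1})=\frac{\fL_{\sigma\pi^{-1}}(\ub,\bv\circ\pi^{-1})}{\sgn(\pi)\,\V(\ub)\V(\bv)}\,,
\]
where we used $\V(\bv\circ\pi^{-1})=\sgn(\pi)\V(\bv)$. This proves \eqref{eq:main}.
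\end{proof}

\begin{proof}[Proof of Theorem \ref{T:3}]
By \eqref{eq:pf}, $H$ is the block of $\fN$ indexed by $\CS_\ell$. By \eqref{eq:eig}, the row $\Pi_\sigma(\sigma,\cdot)$ and the column $\Pi_\sigma(\cdot,\sigma)$ are eigenvectors of $H$ with eigenvalue $\fN(\sigma,\sigma)$. The rows of $\fN$ indexed by $\CS_\ell$ vanish outside this block. So $\mathfrak l_\id$ is $\Pi_\id(\id,\cdot)$ extended by zero, which gives the formula for $\fL_\sigma$.

For a permutation $\tau$ of a subset, let $\widehat\tau\in\CS_\ell$ be its extension by fixed points. We claim that for every $f:\CS_\ell\to\C$ and every permutation $\pi$ of a subset,
\begin{equation}\label{eq:lift}
	\sum_\tau\fN(\pi,\tau)f(\widehat\tau)=(Hf)(\widehat\pi)\,.
\end{equation}
The term $\tau=\pi$ and the terms in which $\tau$ is $\pi$ with one fixed point added sum to $H(\widehat\pi,\widehat\pi)f(\widehat\pi)$. For any other $\tau\succ\pi$, the altered cycle has length at least two. Deleting an arc has the same effect on the extension as cutting it into single points. Thus $\widehat\pi\prec\widehat\tau$ with the same set $D$, and $\fN(\pi,\tau)=H(\widehat\pi,\widehat\tau)$. Each $\theta\succ\widehat\pi$ arises from exactly one such $\tau$, namely the restriction of $\theta$ to the union of $\operatorname{dom}\pi$ and the cycle that is cut. This proves \eqref{eq:lift}. It follows that $\mathfrak r_\sigma(\tau)=\Pi_\sigma(\widehat\tau,\sigma)$, and $\tau=\emptyset$ gives the formula for $\fR_\sigma$.

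Finally, let $i\ne j$ lie in a cycle of $\sigma$ of length at least $3$. At most one $\alpha$ satisfies $\alpha,\sigma(\alpha)\in\{i,j\}$, and by Lemma \ref{lem:diag} we may omit that factor from $\Pi_\sigma$. By Lemma \ref{lem:poles}, every term of $\fR_\sigma$ is then divisible by $v_i-v_j$ or by $\overline u_i-\overline u_j$. So $\fR_\sigma$ vanishes when $(u_i,v_i)=(u_j,v_j)$. Lemma \ref{lem:rev} with $\pi=\id$ gives $\fL_\sigma(\ub,\bv)=\fR_{\sigma^{-1}}(\ub,\bv\circ\sigma^{-1})$, and the assertion for $\fL_\sigma$ follows.
\end{proof}

\subsection{Examples}\label{sec:ex}

Let $\ell=2$ and $\Delta=(v_2-v_1)^{-1}(\overline u_2-\overline u_1)^{-1}$. In the basis $\id,(1,2)$,
\[
	P_{11}=P_{22}=\Pi_\id=\begin{pmatrix}1&\Delta\\0&0\end{pmatrix},\qquad P_{12}=P_{21}=\Pi_{(1,2)}=\begin{pmatrix}0&-\Delta\\0&1\end{pmatrix},
\]
and \eqref{eq:product} gives \eqref{eq:four}. Here $\fR_\id=\fL_\id=\Delta^{-1}$ and $\fR_{(1,2)}=\fL_{(1,2)}=1$. Without the sign in \eqref{eq:RL}, formula \eqref{eq:main} would produce a plus sign in \eqref{eq:four}. Also, no choice of polynomials all of degree $\binom{\ell-1}2=0$ can work, since \eqref{eq:main} for $\sigma=\id$ would then contradict the factorization in Theorem \ref{T:1}.

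Let $\ell=3$ and $\sigma=(1,2,3)$. Then $\Pi_\id=P_{11}P_{22}$, and two chains contribute to its $(\id,\sigma)$ entry, with middle elements $\id$ and $(1,3)(2)$. They give
\[
	\fL_\sigma=(v_3-v_1)(\overline u_3-\overline u_1)-(v_3-v_2)(\overline u_2-\overline u_1)\,.
\]
This vanishes when $(u_1,v_3)=(u_2,v_1)$, as Theorem \ref{T:3} asserts. It does not vanish identically when $(u_1,v_1)=(u_2,v_2)$.

\end{document}
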